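# A short proof of the Schaefer–Stubley bound for the class group of $\mathbf Q(N^{1/p})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Schaefer–Stubley bound on the $p$-rank of the class group of $\mathbf Q(N^{1/p})$ using only classical class field theory, Kummer theory and a congruence for Jacobi sums. We then remove the regularity condition from the bound and recover their theorems for $p=5$ and $p=7$.

## 1. Introduction

Let $p$ be an odd prime and $N\equiv1 \pmod p$ a prime. Put $K=\mathbf Q(N^{1/p})$ and $F=\mathbf Q(\zeta_p)$, and let $r_K$ and $r_F$ be the $p$-ranks of their class groups. For odd $i$ with $1\le i\le p-4$, put
$$M_i=\prod_{k=1}^{N-1}\prod_{a=1}^{k-1}k^{a^i}.$$
Let $\mu^*$ be the number of these $i$ for which $M_i$ is not a $p$th power modulo $N$. Let $\mu\le\mu^*$ count those for which, in addition, the $\omega^{-i}$-eigenspace of $\mathrm{Cl}_F\otimes\mathbf Z_p$ is trivial. Here $\omega$ is the Teichmüller character.

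### Previous results

For $p\ge5$, Calegari and Emerton [CE] proved that $r_K\ge2$ if $C=\prod_{k=1}^{(N-1)/2}k^k$ is a $p$th power modulo $N$. Other proofs are due to Lecouturier [Le] and to Wake and Wang-Erickson [WW]. Building on Jaulent [Ja] and Iimura [Ii], Lecouturier also proved $r_K\le r_F+p-2-\mu$. The main theorem of Schaefer and Stubley doubles the saving.

**Theorem A** ([SS, Theorem 1.1.1]). $\quad r_K\le r_F+p-2-2\mu$.

In particular, if $p$ is regular and $r_K\ge2$, then some $M_i$ is a $p$th power modulo $N$ [SS, Theorem 1.1.2].

To my knowledge, the proof in [SS] is the only one available; the later work [AG] extends its method to the Galois closure of $K$. That proof uses:

- the classification of the indecomposable $\mathbf F_p$-representations of $\mathrm{Gal}(KF/\mathbf Q)$;
- Selmer groups of symmetric powers of a two-dimensional representation;
- local Tate duality and the Greenberg–Wiles formula;
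- Ribet's converse to Herbrand's theorem;
- an identity of Lecouturier for the $N$-adic Gamma function.

### What is new

Section 2 is a complete proof of Theorem A that uses none of these tools. For each $i$ counted by $\mu$, a product of Jacobi sums spans a certain line in $F^\times/F^{\times p}$, and this one element is used twice. It is not a local norm from $\mathbf Q_N(N^{1/p})$, which saves one dimension by Artin reciprocity. It is not a $p$th power in that field, which saves another by Kummer theory.

Sections 3 and 4 are supplements and are not needed for Theorem A. Section 3 proves a strengthening that appears to be new.

**Theorem B.** $\quad r_K\le r_F+p-2-2\mu^*$.

Section 4 recovers the Calegari–Emerton theorem and the other two headline results of [SS], Theorems 1.1.3 and 1.1.4. The lifting theory of [SS, §4] is replaced by one computation with Hilbert symbols.

**Theorem C.** We have $r_K\ge1$. Moreover:

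1. If $p\ge5$ and $M_1$ (equivalently, $C$) is a $p$th power modulo $N$, then $r_K\ge2$.
2. If $p=5$, then $r_K\le3$. We have $r_K\ge2$ if and only if $M_1$ is a fifth power modulo $N$, and $r_K=3$ if and only if both $M_1$ and $(\sqrt5-1)/2$ are.
3. If $p=7$, then $r_K\ge2$ if and only if $M_1$ or $M_3$ is a seventh power modulo $N$.

### Credit and background

The filtration in Lemma 2 and the argument of Lemma 5 go back to Jaulent and Iimura. The link between $M_i$ and Gauss sums is Lecouturier's. The local condition at $N$ comes from [WW] and [SS]. The pairing of eigenspaces $j\leftrightarrow1-j$ is Leopoldt's reflection, which [SS] uses in cohomological form.

No result of those papers is assumed. Besides Kummer theory and textbook class field theory [CF], we use two standard facts from [Wa]: the Galois structure of the units of $F$, and the identity $J\bar J=N$ for Jacobi sums. Both are stated where they are used.

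## 2. Proof of Theorem A

### 2.1. Notation

Put $\zeta=\zeta_p$, $\alpha=N^{1/p}$ and $L=KF$. Identify $\Delta=\mathrm{Gal}(L/K)$ with $\mathrm{Gal}(F/\mathbf Q)$, and define $\delta_t\in\Delta$ by $\delta_t\zeta=\zeta^t$. Define $\sigma\in\mathrm{Gal}(L/F)$ by $\sigma\alpha=\zeta\alpha$, so that $\delta_t\sigma\delta_t^{-1}=\sigma^t$. Put $\nu=1+\sigma+\dots+\sigma^{p-1}$.

Write $X/p$ for $X\otimes\mathbf F_p$. A $\mathbf Z_p[\Delta]$-module decomposes as $X=\bigoplus_{j \bmod p-1}X_j$, where $\delta_t$ acts on $X_j$ by $\omega(t)^j$. We call $j$ the *weight*, and write $x_j$ for the component of $x$ in $X_j$.

Let $\mathfrak p$ be the unique prime of $F$ above $p$. The prime $N$ splits completely in $F$, and every completion of $L$ above $N$ is $\mathbf Q_N(\alpha)$. Fix primes $\mathfrak N\mid\mathfrak n\mid N$ of $L$ and $F$, and view $F$ inside $F_{\mathfrak n}=\mathbf Q_N$.

Fix a surjective homomorphism $\ell:\mathbf Q_N^\times\to\mathbf F_p$ with kernel $N^{\mathbf Z}\mathbf Q_N^{\times p}$. An integer prime to $N$ is a $p$th power modulo $N$ exactly when $\ell$ kills it. For $x\in\mathbf Q_N^\times$,
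$$\ell(x)=0\iff x\text{ is a norm from }\mathbf Q_N(\alpha)\iff x\text{ is a $p$th power in }\mathbf Q_N(\alpha).\tag{1}$$
Indeed, the norm group has index $p$ and contains $N$, so it equals $\ker\ell$. The description by $p$th powers is Kummer theory.

Define
$$V=\{x\in F^\times/p:\ v_{\mathfrak q}(x)\equiv0 \bmod p\ \text{ for all primes }\mathfrak q\nmid N\}.$$
Let $E$ be the maximal elementary abelian $p$-extension of $F$ that is unramified outside $N$ and whose completions above $N$ lie in $\mathbf Q_N(\alpha)$. It is Galois over $\mathbf Q$. Put
$$B=\mathrm{Gal}(E/F),\qquad b_j=\dim B_j.$$

Write $E=F(R^{1/p})$ with $R$ a subgroup of $F^\times/p$. By (1) and the equivariance of the Kummer pairing,
$$R\subseteq V,\qquad \ell(R)=0,\qquad B_{1-j}\text{ is dual to }R_j.\tag{2}$$
Finally, $V_0$ is spanned by $N$. This holds because $(F^\times/p)_0=\mathbf Q^\times/p$ and the ramification indices of $F/\mathbf Q$ are prime to $p$.

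### 2.2. From $K$ to $F$

Let $A=\mathrm{Cl}_L\otimes\mathbf Z_p$, written additively, and let $n\in A$ be the class of $\mathfrak N$. Put
$$\Gamma=A/\bigl(pA+(\sigma-1)A+\mathbf Z_p[\Delta]n\bigr).$$

**Lemma 1.** *The Artin map identifies $\Gamma$ with $\mathrm{Gal}(EL/L)$. We have $\Gamma_j\cong B_j$ for $j\ne1$, and $\Gamma_1=0$.*

*Proof.* A central extension of a cyclic group is abelian. So $\Gamma=\mathrm{Gal}(H/L)$, where $H$ is the maximal unramified elementary abelian $p$-extension of $L$ that is split above $N$ and abelian over $F$. By the definition of $E$, we have $EL\subseteq H$.

Every inertia group in $\mathrm{Gal}(H/F)$ meets $\Gamma$ trivially. The one at $\mathfrak n$ has order $p$, so it is a complement to $\Gamma$, and $\mathrm{Gal}(H/F)$ has exponent $p$. The fixed field $E'$ of the one at $\mathfrak p$ therefore satisfies $E'\subseteq E$ and $E'L=H$. Hence $H=EL$.

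Thus $\Gamma$ embeds in $B$, and the quotient $\mathrm{Gal}(E\cap L/F)$ has weight $1$. This gives $\Gamma_j\cong B_j$ for $j\neq1$. Since $\Gamma_1$ fixes $\alpha$, it pairs trivially with $R_0\subseteq\langle N\rangle$. So $\Gamma_1=0$ by (2). ∎

Consider the element
$$D=\sum_{t=1}^{p-1}\omega(t)^{-1}\sigma^t=(\sigma-1)\sum_{t=1}^{p-1}\omega(t)^{-1}(1+\sigma+\dots+\sigma^{t-1})$$
of the local ring $\mathbf Z_p[\sigma]$. The last sum has augmentation $\equiv-1\pmod p$, so $D$ is a unit multiple of $\sigma-1$. Also $\delta_tD=\omega(t)D\delta_t$, so $D$ raises weights by one. For $0\le i\le p-2$, put
$$G_i=D^iA_{-i}/D^{i+1}A_{-i-1}.$$

**Lemma 2.** *We have $r_K=\sum_{i=0}^{p-2}\dim G_i$, and $D^i$ induces a surjection $\Gamma_{-i}\to G_i$. Consequently*
$$r_K\le\sum_{j\ne1}b_j.$$

*Proof.* Since $p\nmid[L:K]$, we have $A_0=\mathrm{Cl}_K\otimes\mathbf Z_p$. The operator $\nu$ takes an ideal of $K$ to its norm to $\mathbf Q$, so $\nu A_0=0$.

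In $\mathbf Z_p[\sigma]/(\nu)\cong\mathbf Z_p[\zeta]$, the element $D$ is a uniformizer and $D^{p-1}$ is $\Delta$-invariant. The image of $D^{p-1}$ therefore lies in $p\mathbf Z_p^\times$. This gives a filtration
$$A_0\supseteq DA_{-1}\supseteq D^2A_{-2}\supseteq\dots\supseteq D^{p-1}A_0=pA_0,$$
which proves the first claim.

The surjection $D^i:A_{-i}\to G_i$ kills $pA_{-i}$ and $DA_{-i-1}$. It also kills $n_{-i}$. For $i\ge1$ this is because $\sigma$ fixes the primes above $N$. For $i=0$ it is because their product is $(\alpha)$, so that $n_0=0$. The map therefore factors through $\Gamma_{-i}$, and Lemma 1 gives the inequality. ∎

### 2.3. Two savings from one line

Let $\mathcal O'=\mathcal O_F[1/N]$. Its class group $\mathrm{Cl}'$ is the quotient of $\mathrm{Cl}_F$ by the classes of the primes above $N$. Put
$$c_j=\dim(\mathrm{Cl}'/p)_j\ \le\ r_j=\dim(\mathrm{Cl}_F/p)_j.$$

Let $U=\mathcal O_F^\times/p$. By Dirichlet's unit theorem, $U_j$ is a line if $j=1$ or if $j\ne0$ is even, and $U_j=0$ otherwise [Wa, §8.3].

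Sending $x\in V$ to the class of the $p$th root of $x\mathcal O'$ gives an exact sequence
$$0\to\mathcal O'^\times/p\to V\to\mathrm{Cl}'[p]\to0.\tag{3}$$
The valuations above $N$ embed $\mathcal O'^\times/\mathcal O_F^\times$ in $\mathbf Z[\Delta]$ with finite index. This free quotient thus contributes one dimension in each weight. Hence
$$\dim V_j=1+\dim U_j\qquad\text{if }c_j=0.\tag{4}$$

**Lemma 3.**

(a) *If $\ell(V_j)=0$, then $b_j=c_j+1$. Otherwise $b_j=c_j$.*

(b) *If $j\ne1$ is odd, $c_j=0$ and $\ell(V_j)\ne0$, then $b_j=b_{1-j}=0$.*

*Proof.* (a) Let $\mathbf I_F$ be the idele group of $F$, and let $W'$ consist of the ideles whose valuations outside $N$ are divisible by $p$. Applying $\ell$ at each place above $N$ gives a surjection $W'\to\bigoplus_{\mathfrak q\mid N}\mathbf F_p$. Let $W$ be its kernel.

By (1) and class field theory, $B=\mathbf I_F/F^\times W$. Also $\mathrm{Cl}'/p=\mathbf I_F/F^\times W'$. We obtain an exact sequence
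$$V\to\bigoplus_{\mathfrak q\mid N}\mathbf F_p\to B\to\mathrm{Cl}'/p\to0.$$
The group $\Delta$ permutes the summands simply transitively. So the weight $j$ part of the direct sum is a line that projects isomorphically onto the coordinate at $\mathfrak n$. In weight $j$ the first map is therefore $\ell:V_j\to\mathbf F_p$, and (a) follows.

(b) Part (a) gives $b_j=0$. By (4), $V_j$ is a line, so $\ell$ is injective on it. Then (2) gives $R_j=0$, that is, $b_{1-j}=0$. ∎

### 2.4. Jacobi sums

**Lemma 4.** *Let $i$ be odd with $1\le i\le p-4$. If $\ell(M_i)\ne0$, then $\ell(V_{-i})\ne0$.*

*Proof.* Put $m=(N-1)/p$, and $f(s)=\ell((sm)!)$ for $0\le s\le p$. By Wilson's theorem, $k!\,(N-1-k)!\equiv\pm1\pmod N$. So $f$ defines an odd function on $\mathbf Z/p$.

*Step 1: $M_i$ in terms of $f$.* Let $P(k)=\sum_{a=0}^{k-1}a^i\in\mathbf F_p$. Both $\sum a^i$ and $\sum a^{i+1}$, taken over $a\in\mathbf F_p$, vanish. Hence $P$ has period $p$, and
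$$\sum_{k=1}^{p}P(k)=\sum_{a=0}^{p-1}(p-a)a^i=0.$$
Each $k\in[1,N-1]$ is the residue of $px$ modulo $N$ for a unique $x\in[1,N-1]$. If $sm<x\le(s+1)m$, then $k=px-sN\equiv-s\pmod p$. Grouping by $s$ and summing by parts gives
$$\begin{aligned}\ell(M_i)&=\sum_{s=0}^{p-1}P(-s)\bigl(m\ell(p)+f(s+1)-f(s)\bigr)\\&=\sum_s\bigl(P(1-s)-P(-s)\bigr)f(s)=-\sum_s s^if(s).\end{aligned}\tag{5}$$

*Step 2: Jacobi sums in terms of $f$.* Let $\eta:\mathbf F_N^\times\to\langle\zeta\rangle$ be the character with $\eta(x)\equiv x^m\pmod{\mathfrak n}$. For $a,b,a+b\not\equiv0\pmod p$, put
$$J(a,b)=\sum_{x\in\mathbf F_N\setminus\{0,1\}}\eta(x)^a\eta(1-x)^b\in\mathcal O_F.$$
Then $\delta_tJ(a,b)=J(ta,tb)$, and $J(a,b)J(-a,-b)=N$ by [Wa, §6.1]. In particular, $J(a,b)$ defines an element of $V$.

Take $0<a,b<p$. If $a+b>p$, then
$$J(a,b)\equiv\sum_{x\in\mathbf F_N}x^{am}(1-x)^{bm}=\pm\binom{bm}{(p-a)m}\pmod{\mathfrak n},$$
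because only the monomial $x^{N-1}$ contributes to the sum. Thus $v_{\mathfrak n}(J(a,b))=0$ and
$$\ell(J(a,b))=f(a)+f(b)-f(a+b).\tag{6}$$
If $a+b<p$, then $J(a,b)=N/J(p-a,p-b)$ has valuation $1$ at $\mathfrak n$. Formula (6) still holds, since $\ell(N)=0$ and $f$ is odd.

*Step 3: projection to weight $-i$.* For $d\in\mathbf F_p\setminus\{0,-1\}$, put
$$g_d=\prod_{t=1}^{p-1}J(t,dt)^{t^i}\in V_{-i}.$$
With $e=p-1-i$, formulas (5) and (6) give
$$\ell(g_d)=\bigl((1+d)^e-d^e-1\bigr)\,\ell(M_i).\tag{7}$$
Since $3\le e\le p-2$, the polynomial $(1+X)^e-X^e-1$ has degree exactly $e-1<p$ over $\mathbf F_p$. So some $d\in\mathbf F_p$ is not a root. As $0$ and $-1$ are roots, $g_d$ is defined for this $d$, and $\ell(g_d)\ne0$. ∎

### 2.5. Conclusion

By Lemma 3(a), $b_j\le r_j+1$ for every $j$. For each $i$ counted by $\mu$, Lemmas 4 and 3(b) give $b_{-i}=b_{1+i}=0$. These $2\mu$ weights are distinct and different from $1$. Lemma 2 now yields
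$$r_K\le\sum_{j\ne1}b_j\le\sum_{j\ne1}(r_j+1)-2\mu\le r_F+p-2-2\mu.$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $\ell(M_i)\ne0$ and $j=-i$. By the count in §2.5, it suffices to show that
$$b_j+b_{1-j}\le r_j+r_{1-j}.$$
Lemma 4 gives $\ell(V_j)\ne0$. If $c_j=0$, the inequality follows from Lemma 3(b). If $c_j<r_j$, it follows from $b_j=c_j\le r_j-1$ and $b_{1-j}\le r_{1-j}+1$. We rule out the remaining case, $c_j=r_j>0$.

Choose $d$ with $\ell(g_d)\ne0$, and put $J=J(1,d)$. Write ideals additively. The valuations found in Step 2 show that $(J)=\theta\mathfrak n$, where $\theta\in\mathbf Z[\Delta]$ depends only on $p$ and $d$. The same computation applies to every prime of $F$ above a rational prime $\equiv1\pmod p$. Every ideal class contains such a prime, so $\theta$ kills $\mathrm{Cl}_F$. (This is Kummer's argument.)

In weight $j$, the element $\theta$ acts by a scalar $\theta_j\in\mathbf Z_p$. Since $r_j>0$, this scalar is divisible by $p$.

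Tensor $F^\times$ and the group of ideals with $\mathbf Z_p$, and write both additively. The equality $c_j=r_j$ means that $\mathfrak n_j=p\mathfrak a+(x)$ for some $\mathfrak a$ and $x$ of weight $j$. Hence
$$(J_j)=p\,\theta\mathfrak a+\theta_j(x)=p\,(y)$$
for some $y$ of weight $j$. The image of $J_j$ in $F^\times/p$ therefore lies in $U_j=0$. But $g_d$ is a multiple of this image, contradicting $\ell(g_d)\ne0$. ∎

## 4. Proof of Theorem C

Write $A_j[D^k]$ for the kernel of $D^k$ on $A_j$. The kernel of $D^i:A_{-i}\to G_i$ is $DA_{-i-1}+A_{-i}[D^i]$. So Lemma 2 gives the following criterion:
$$\text{if }A_{-i}[D^i]\text{ maps to zero in }\Gamma,\text{ then }G_i\cong\Gamma_{-i}.\tag{8}$$
Since $c_0=0$ and $V_0=\langle N\rangle$, it follows that $\dim G_0=b_0=1$. Thus $r_K\ge1$. From now on, $p\ge5$.

We need a converse to Lemma 4 in two cases:
$$\text{if }\ell(M_i)=0,\text{ and }i=1\text{ or }(p,i)=(7,3),\text{ then }b_{-i}\ge1.\tag{9}$$
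Indeed, $v_{\mathfrak n}(g_1)=\sum_{0<t<p/2}t^i$ equals $(p^2-1)/8$ or $36$, so it is nonzero modulo $p$. Also $\ell(g_1)=0$ by (7). By (4), either $c_{-i}>0$ or $g_1$ spans $V_{-i}$. In both cases Lemma 3(a) gives (9).

### 4.1. Ambiguous classes

**Lemma 5.** *Let $j\ne0$, and suppose that $\ell$ is injective on $U_{j+1}$. (This is automatic if $j$ is even or $j=-1$.) Then $A_j[D]$ maps to zero in $\Gamma$. If $p$ is regular, then $A_j[D]$ is generated by $n_j$, and $pn=0$.*

*Proof.* Tensor multiplicative groups and groups of ideals with $\mathbf Z_p$, and write them additively. Represent a class in $A_j[D]$ by $\mathfrak a$ of weight $j$. Then $D\mathfrak a=(x)$ with $x$ of weight $j+1$.

The element $\nu x$ is a unit of $F$, and $\ell$ kills it by (1). By hypothesis, $\nu x=p\varepsilon=\nu\varepsilon$ for a unit $\varepsilon$ of $F$ of weight $j+1$. Hilbert's Theorem 90 gives $x-\varepsilon=Dy$ with $y$ of weight $j$.

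Now $\mathfrak a-(y)$ is fixed by $\sigma$, so it is a combination of ideals of $F$ and primes ramified in $L/F$. A ramified prime above $p$ has weight $0$. Hence $A_j[D]$ is generated by $n_j$ and classes coming from $F$.

Classes from $F$ vanish in $\Gamma$: the Artin symbol of $\mathfrak b\mathcal O_L$ in $EL/L$ is the $p$th power of that of $\mathfrak b$ in $EL/F$. If $p$ is regular, they already vanish in $A$, and $pn$ is one of them. ∎

**Proof of Theorem C(1).** Lemma 5 and (8) give $\dim G_1=b_{-1}$. Hence $r_K\ge1+b_{-1}$, and (9) proves the assertion about $M_1$.

To compare $M_1$ with $C$, note that $\binom k2\ell(k)$ is invariant under $k\mapsto N-k$. Summing first over $k<N/2$ and then over even $k$ gives
$$\ell(M_1)=\sum_{k=1}^{(N-1)/2}(k^2-k)\ell(k)=\sum_{k=1}^{(N-1)/2}(4k^2-2k)\bigl(\ell(k)+\ell(2)\bigr).$$
The coefficient of $\ell(2)$ vanishes, since $p\ge5$ divides $(N-1)/2$. Subtracting four times the first sum from the second gives $-3\ell(M_1)=2\ell(C)$. ∎

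### 4.2. The middle weight

Assume from now on that $p$ is regular. For nontrivial $a\in R_j$, we have
$$v_{\delta_t\mathfrak n}(a)\equiv t^{-j}v_{\mathfrak n}(a)\not\equiv0\pmod p,\tag{10}$$
since otherwise $F(a^{1/p})/F$ would be unramified everywhere.

If $j\ne0$ is even and $R_j\ne0$, then (4) and (10) give $V_j=U_j+R_j$. By (2) and Lemma 3(a), we conclude:
$$\text{if }j\ne0\text{ is even and }b_{1-j}\ne0,\text{ then }\ b_j\ne0\iff\ell(U_j)=0.\tag{11}$$

The next lemma plays the role of [SS, Theorem 4.2.1]. Its proof uses Kolyvagin's derivative operator to build a quadratic form that vanishes on global elements. The idea is akin to Rédei reciprocity and to the quadratic forms of Poonen and Rains [PR].

**Lemma 6.** *Let $p\ge5$ be regular and $h=(p-1)/2$. Suppose that $\ell$ is injective on each of $U_{h+1}$ and $U_{h+2}$. Then $A_h[D^2]$ maps to zero in $\Gamma$.*

*Proof.* We may assume $\Gamma_h\ne0$, so that $b_h=1$. It suffices to find $z\in A_h$ that maps to zero in $\Gamma$ and satisfies $Dz=n_{h+1}$. Indeed, if $x\in A_h[D^2]$, then $Dx=kn_{h+1}$ for some $k$ by Lemma 5. Then $x-kz\in A_h[D]$ maps to zero in $\Gamma$, again by Lemma 5.

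Since $1-h\equiv h+1\pmod{p-1}$, the space $R_{h+1}$ is a line. By (3) it is spanned by some $a\in\mathcal O'^\times$. By Lemma 1, $\Gamma_h=\mathrm{Gal}(L(a^{1/p})/L)$. The Frobenius of $\mathfrak p$ in $B$ has weight $0\ne h$, so $a$ is a $p$th power in $F_{\mathfrak p}$.

Choose an idele $u$ of $L$ with $\nu u=a$ as follows.

- Above $\mathfrak p$ and the infinite places, take a $p$th root of $a$ in the completion of $F$.
- At each place above $N$, use (1) to write $a=N^ks^p$ with $s\in\mathbf Q_N^\times$, and take $\alpha^ks$.
- Elsewhere take units. This is possible because $L/F$ is unramified there.

By the Hasse norm theorem, $a=\nu y$ for some $y\in L^\times$. Write ideles additively. By Hilbert's Theorem 90 for ideles,
$$y=u+\gamma,\qquad\gamma=(\sigma-1)\beta$$
for some idele $\beta$.

Passing to ideal classes, and using (10) and $pn=0$, we get $(\sigma-1)[\beta]=v_{\mathfrak n}(a)\,n_{h+1}$. Hence $n_{h+1}=Dz$ with $z=(w[\beta])_h$ for some $w\in\mathbf Z_p[\sigma]$. Since $\sigma$ acts trivially on $\Gamma$, it remains to show that the Artin symbol of $\beta$ fixes $a^{1/p}$.

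Let $\langle\ ,\ \rangle$ be the sum of the local Hilbert symbols of order $p$, viewed as an $\mathbf F_p$-valued pairing on $\mathbf I_L/p$. It is skew-symmetric and $\sigma$-invariant, and it vanishes on $L^\times\times L^\times$ by reciprocity. We must show that $\langle\beta,a\rangle=0$.

Put $T=\sum_{k=0}^{p-1}k\sigma^k\in\mathbf F_p[\sigma]$. Then $T(\sigma-1)=-\nu$, the adjoint of $T$ is $-T$, and $\nu$ is self-adjoint. In particular, the form $\langle Tx,x'\rangle$ is symmetric.

We have $\langle Tu,u\rangle=0$, place by place. At finite places prime to $Np$, both entries are units. At the other places, $Tu$ is a $p$th power. This is because $T$ multiplies $\sigma$-fixed elements by $\sum k\equiv0$, while $T\alpha=\alpha^{\sum k}\zeta^{\sum k^2}$ and $\sum k^2\equiv0\pmod p$ for $p\ge5$.

Since $\nu u=a$ and $\nu\gamma=0$, we conclude that
$$0=\langle Ty,y\rangle=\langle T\gamma,\,2u+\gamma\rangle=-\langle\nu\beta,\,2u+\gamma\rangle=-2\langle\beta,a\rangle.\qquad∎$$

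### 4.3. The primes 5 and 7

Both primes are regular, so every $b_j$ is at most $1$.

**Proof of Theorem C(2).** If $\ell(M_1)\ne0$, then $r_K=1$ by Theorem A.

Suppose $\ell(M_1)=0$. Then $b_3=b_{-1}=1$ by (9). Since $U_3=U_0=0$, Lemma 6 and (8) give $\dim G_2=b_2$. Also $G_3=0$, because $\Gamma_1=0$. Hence $r_K=2+b_2$.

The line $U_2$ is spanned by the fundamental unit $(\sqrt5-1)/2$ of $\mathbf Q(\sqrt5)$. By (11), $b_2=1$ exactly when this unit is a fifth power modulo $N$. ∎

**Proof of Theorem C(3).** The "only if" direction is Theorem A. For the converse, Theorem C(1) lets us assume that $\ell(M_1)\ne0$ and $\ell(M_3)=0$. Then $b_3=1$ by (9). Also $\ell$ is injective on the line $V_5$, by (4) and Lemma 4.

We claim that $n_5\notin DA$. Otherwise $\mathfrak N_5=D\mathfrak a+(y)$ with $y\in(L^\times\otimes\mathbf Z_p)_5$. Taking norms gives $\mathfrak n_5=(\nu y)$. Then $\nu y$ defines a nontrivial element of $V_5$ that $\ell$ kills, a contradiction.

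By this claim and Lemma 5, $D$ is injective on $DA_4$. Therefore
$$A_4[D^2]=A_4[D],\qquad A_3[D^3]=A_3[D^2].$$

If $b_4\ne0$, then Lemma 5 and (8) give $G_2\cong\Gamma_4\ne0$.

If $b_4=0$, then $\ell$ is injective on $U_4$ by (11), and $U_5=0$. Lemma 6 and (8) then give $G_3\cong\Gamma_3\ne0$.

In both cases $r_K\ge2$. ∎
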